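# The decidability frontier for pure strategies in partial-observation stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that positive and almost-sure reachability with pure strategies are undecidable in finite stochastic games with partial observation on both sides. Almost-sure reachability is also undecidable for randomised strategies that do not see their own actions, both in games and in two-sided robust POMDPs. These problems have been open since the work of Chatterjee and Doyen (2012). We then characterise almost-sure winning in all games and determine the exact complexity of the main special cases. If the controller sees everything the adversary sees and does, positive reachability is Ackermann-complete while almost-sure reachability is elementary. Against a blind adversary, the first problem is undecidable and the second is 2EXPTIME-complete.

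## 1. Introduction

A belief construction turns a partially observable system into a fully observable one. Kori and Watanabe [10] give a coalgebraic account for deterministic schedulers and recover from it the decidability of termination for nondeterministic systems. They ask about extensions to systems combining nondeterminism with probability, and to randomised schedulers.

We study the algorithmic question behind these extensions: when can partial observation be eliminated effectively? When the nondeterminism is resolved by an adversary with its own observations, this has been open even for qualitative reachability.

### 1.1 Games

A *game* has finite sets of states $Q$, actions $A,B$ and signals $O_1,O_2$, an initial state $q_0$, an absorbing target $\top$, and a map
$$\delta:Q\times A\times B\to \mathrm{Dist}(Q\times O_1\times O_2).$$
In state $q$ the *controller* plays $a$ and the *adversary* plays $b$. Then $(q',c,d)$ is drawn from $\delta(q,a,b)$. The controller receives $c$ and the adversary receives $d$. The models of [2,3] are the case where signals are functions of the new state.

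A *path* is a finite sequence of steps $(a,b,q',c,d)$ of positive probability. A player's *view* of a path is that player's sequence of signals. Strategies are pure unless stated otherwise: they are maps $\sigma:O_1^*\to A$ and $\tau:O_2^*\to B$. A *$(\sigma,\tau)$-path* is a path consistent with both.

Let $\Pr_q^{\sigma,\tau}$ be the probability of reaching $\top$ from $q$. A strategy $\sigma$ wins *positively* if $\Pr_{q_0}^{\sigma,\tau}>0$ for all $\tau$. It wins *almost surely* if $\Pr_{q_0}^{\sigma,\tau}=1$ for all $\tau$. A randomised adversary is a mixture of pure ones, so allowing it changes neither notion. We use three special cases:

- The adversary is **blind** if $|O_2|=1$.
- The controller is **informed** if $c$ determines $(b,d)$.
- The controller is **perfect** if $c$ determines $(b,d,q')$.

We often use *compactness* of the space of adversary strategies: if every $\tau$ has a witness consisting of finitely many paths consistent with $\tau$, then the witnesses can be chosen of bounded length.

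### 1.2 Previous results

For randomised controllers that see their own actions, both problems are decidable [1]. For pure controllers, both are EXPTIME-complete against a perfectly informed adversary [2,3], and 2EXPTIME-complete against an adversary better informed than the controller [2,4].

In general games, finite memory suffices [3], but decidability was open; see [2, §1]. An algorithm for almost-sure winning with *action-invisible* randomised strategies $O_1^*\to\mathrm{Dist}(A)$ was proposed in [8] and shown incorrect in [3]. In August 2026, Latha et al. [11] described almost-sure reachability in two-sided games as a well-known open problem, and listed its robust POMDP version as open.

For perfect controllers, [3] states that non-elementary (tower-of-exponentials) memory is necessary and sufficient in both winning modes.

### 1.3 New results

**Theorem 1.** From a Turing machine one can compute a game, in which the controller's signal is the current state, such that:

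- if the machine halts, a finite-memory strategy wins almost surely;
- otherwise, for every $\sigma$ there is a $\tau$ with $\Pr_{q_0}^{\sigma,\tau}=0$.

Positive and almost-sure winning are both $\Sigma^0_1$-complete. Positive winning remains so against a blind adversary.

**Theorem 2.** For action-invisible randomised strategies, almost-sure reachability is undecidable both in games and in two-sided $(s,a)$-rectangular polytopic robust POMDPs. Since the target is absorbing, the same holds for Büchi objectives.

So no computable belief construction can translate these systems into a class with a decidable winning problem while preserving the answer.

**Theorem 3.** With pure strategies, the problems are complete for the following classes.

| Information | Positive | Almost sure |
|---|---|---|
| perfect controller | ACKERMANN | EXPTIME |
| informed controller | ACKERMANN | 2EXPTIME |
| blind adversary | $\Sigma^0_1$ | 2EXPTIME |
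| arbitrary | $\Sigma^0_1$ | $\Sigma^0_1$ |

For perfect controllers, doubly exponentially many memory states suffice for almost-sure winning, whereas no primitive recursive bound suffices for positive winning.

ACKERMANN is the class $\mathbf F_\omega$ of [14]. The EXPTIME lower bound is inherited from [5].

The memory bounds correct the statement of [3] in both directions: a tower is unnecessary for almost-sure winning and insufficient for positive winning. Theorem 1 also shows that the decidability statement for perfectly observing controllers in [4] requires the adversary's *actions* to be visible. None of our proofs relies on [3] or [4].

The upper bounds for almost-sure winning come from a criterion valid in every game (Theorem 5). Informally, a pure controller can replace a random one exactly when it can keep forcing either the target or two histories that differ only in its own memory.

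**Credit.** Consistency tests between separately informed players go back to Peterson and Reif [12]. Counting indistinguishable histories is an idea of [3]. The reduction from almost-sure to repeated positive winning is standard [1,2,3]. Our use of modular sums resembles the extractors of [9].

## 2. Undecidability

We reduce from the following problem. Given a finite set $\Gamma$ of Wang tiles, can some $n\times n$ square, $n\ge1$, be tiled with matching edges and a white outer boundary? It is $\Sigma^0_1$-complete by the usual encoding of a halting computation inside a frame; see [6] for such encodings.

### 2.1 A prediction protocol

Two cells $z_1,z_2$ of a square, carrying tiles $\gamma_1,\gamma_2$, form a *violation* if one of the following holds:

- $z_1=z_2$ and $\gamma_1\ne\gamma_2$;
- the cells are adjacent and the tiles disagree on the common edge;
- $\gamma_1$, placed at $z_1$, puts a non-white edge on the boundary.

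Two maps $f_1,f_2:[n]^2\to\Gamma$ have no violation with $\gamma_k=f_k(z_k)$ exactly when $f_1=f_2$ and this map is a tiling.

Let $\Lambda=\{0,1\}^2$. Encode the cell $(i,j)\in[n]^2$ by the word in $\Lambda^n$ whose first bits mark position $i$ and whose second bits mark position $j$. A word $u\in(\Lambda^2)^*$ has two *tracks* in $\Lambda^*$.

There is a deterministic finite automaton over $\Lambda^2$, with initial state $r_0$ and sets of states $K(\gamma_1,\gamma_2)$, having the following property. We have $r_0\cdot u\in K(\gamma_1,\gamma_2)$ iff $u$ is empty or its tracks encode cells that form a violation with $\gamma_1,\gamma_2$. The automaton only needs to check the format and record which marks coincide, are consecutive, or are first or last.

Put $A=\Gamma\cup\{\mathsf{go}\}$. The set $B$ consists of two kinds of letters:

- *Questions* $(\lambda_1,\lambda_2)\in\Lambda^2$. A question *predicts* the triple $(\mathsf{go},\mathsf{go},\mathsf{go})$.
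- *Claims* $(a_0,a_1,a_2)\in A^3$, not all $\mathsf{go}$. A claim predicts itself.

A claim made after the questions $u$ is *justified* if some $a_k=\mathsf{go}$, or else if $r_0\cdot u\in K(a_1,a_2)$.

A *script* is an infinite sequence of questions, or a finite one followed by a claim. A *plan* is a triple of maps $\pi_0,\pi_1,\pi_2:(\Lambda^2)^*\to A$ such that, for $k=1,2$, the value $\pi_k(u)$ depends only on track $k$ of $u$.

A script *beats* a plan if its claim, if any, is justified, and each of its letters predicts $(\pi_0(u),\pi_1(u),\pi_2(u))$, where $u$ is the word preceding that letter.

Given a tiling $f$ of the $n\times n$ square, define the *tiling plan* as follows. All three maps answer $\mathsf{go}$ when $|u|<n$. When $|u|=n$ and track $k\in\{1,2\}$ encodes a cell $z$, put $\pi_k(u)=f(z)$. In all other cases the answer is a fixed tile.

**Lemma 4.** No script beats a tiling plan. If no square can be tiled, every plan is beaten by some script.

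*Proof.* A script that predicts the tiling plan correctly consists of $n$ questions and a claim of three tiles. The claim is unjustified because $f$ has no violation.

Now suppose that no square can be tiled, and take any plan. If it always answers $\mathsf{go}$, any infinite script beats it. Otherwise let $n$ be the least length of a word on which some $\pi_k$ answers a tile.

If the triple of answers to some $u$ of length $n$ contains both $\mathsf{go}$ and a tile, then $u$ followed by this triple beats the plan.

Otherwise the three maps agree, on each word of length $n$, about whether to answer a tile. This decision depends only on the first track, by looking at $\pi_1$. It also depends only on the second track, by looking at $\pi_2$. It is therefore constant, and all answers at length $n$ are tiles.

If $n=0$, claiming these answers is justified. If $n\geq1$, then $\pi_1,\pi_2$ define maps $f_1,f_2:[n]^2\to\Gamma$, which have a violation. Spell its two cells and claim the true answers. ∎

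### 2.2 Proof of Theorem 1

The states are $\mathsf{start},\top,e_0,e_1,e_2$, together with states for three *roles*. The states of role $0$ are those of the automaton. The states of role $k\in\{1,2\}$ are the pairs $(k,\lambda)$ with $\lambda\in\Lambda\cup\{\varepsilon\}$.

From the initial state $\mathsf{start}$, the game moves uniformly to $r_0$, $(1,\varepsilon)$ or $(2,\varepsilon)$. In a state of role $k$, under actions $(a,b)$, the first applicable rule is used.

1. If $a$ differs from the prediction of $b$ for role $k$, move to $\top$.
2. If $b=(\lambda_1,\lambda_2)$, move from $r$ to $r\cdot b$ in role $0$, and to $(k,\lambda_k)$ in the other roles.
3. If $k=0$ and $b$ is an unjustified claim, move to $\top$. The automaton state determines whether this holds.
4. Move to $e_k$.

From $e_k$ the game returns to $\mathsf{start}$ and a new *round* begins. The controller sees the state. The adversary sees $k$ on entering $e_k$, and a constant signal otherwise.

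After any path ending in $\mathsf{start}$, a controller strategy induces a plan for the coming round. An adversary strategy induces a script, which is the same in all three roles. The round avoids $\top$ in all three roles exactly when the script beats the plan.

If a tiling exists, the controller follows the tiling plan in every round. This needs finite memory. Rounds have bounded length, and by Lemma 4 each reaches $\top$ with conditional probability at least $1/3$. So the controller wins almost surely.

If no tiling exists, fix $\sigma$ and define $\tau$ round by round. The only random choices are the roles, and each is revealed at the end of its round. So at the start of a round the adversary's view determines the whole path, and hence the plan induced by $\sigma$. The adversary plays a script beating that plan. The target is never reached.

For the blind version, make the states $e_k$ absorbing and the adversary's signal constant. There is then only one round, and positive winning is equivalent to the existence of a tiling.

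Finally, by compactness, positive winning has a finite, checkable certificate: a horizon and a strategy up to that horizon. Theorem 5(ii) below gives such a certificate for almost-sure winning. So both problems are in $\Sigma^0_1$. ∎

### 2.3 Proof of Theorem 2

We use the model of [11]. Each pair $(s,a)$ has a polytope of successor distributions, given by its vertices. Each player observes a function of the state. The controller maps its observation sequence to a distribution on actions. The adversary selects a point of the polytope as a function of its own observation sequence, the *current state* and the current action.

Two changes are needed. The role must be erased from the state, since the adversary could read it there. The controller must also be prevented from randomising.

The controller's actions are now pairs $(k,a)\in\{0,1,2\}\times A$, which *declare* a role and an answer. There is an absorbing losing state $\bot$, and a flag $z\in\{*,0,1,2\}$. A choice by the adversary means the convex hull of the corresponding point masses. Controller actions matter only in steps 4 and 5.

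1. From $\mathsf{start}$, move uniformly to one of three states $\mathsf{role}_j$.
2. At $\mathsf{role}_j$, the adversary chooses $(*,r_0)$ or $(j,r_0)$. We call the latter an *audit*.
3. At $(z,r)$, the adversary chooses $b\in B$, leading to $(z,r,b)$.
4. The controller's action $(k,a)$ is stored, leading to $(z,r,b,k,a)$.
5. The controller acts again, and the first applicable rule is used.
   - If its action differs from $(k,a)$, or if $z\notin\{*,k\}$, move to $\bot$.
   - If $a$ differs from the prediction of $b$ for role $k$, move to $\top$.
   - If $b=(\lambda_1,\lambda_2)$, move to the *display state* $(z,r\cdot b,\lambda_k)$ and then to $(z,r\cdot b)$. Here $\lambda_0$ is a constant.
   - If $z=*$ and the claim $b$ is justified, move to $e_k$ and then to $\mathsf{start}$.
   - Otherwise move to $\top$.

The controller observes $j$ at $\mathsf{role}_j$ and the displayed letter at display states. The adversary observes $k$ at $e_k$. All other observations are constant.

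**Suppose a tiling exists.** The controller declares its true role, follows the tiling plan, repeats each declaration, and plays a fixed action elsewhere. Rounds have bounded length and never reach $\bot$. An audited round always reaches $\top$.

In an unaudited round, the adversary's input at step 3 is determined by the earlier rounds and its own earlier letters. So it generates a random script whose law does not depend on the role. By Lemma 4, every script leads to $\top$ in some role. Each round therefore reaches $\top$ with conditional probability at least $1/3$, and the controller wins almost surely.

**Suppose no tiling exists**, and assume that $\sigma$ wins almost surely. Call a path *possible* if it has positive probability under $\sigma$ when the adversary chooses uniformly. No possible path reaches $\bot$.

The controller's draws in steps 4 and 5 are independent given its observations. So on possible paths both distributions are the same point mass.

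The declared role is also the true one. Otherwise, take a possible path up to its first false declaration, and make its last round audited. The controller's observations do not change, so this path is possible too, and it continues to $\bot$.

Thus, after every possible path ending in $\mathsf{start}$, the strategy $\sigma$ induces a deterministic plan, completed arbitrarily after a role's first tile. The adversary never audits and plays a beating script in each round, as in §2.2. Then $\top$ is never reached, a contradiction.

The adversaries used in this second half do not inspect the state. So the same proof works for games, with the adversary's choices treated as actions. ∎

## 3. The collision criterion

A *belief* is a nonempty set $S\subseteq Q$. Let $S[a,c]$ be the set of states reachable from $S$ by one step with controller action $a$ and signal $c$. Along a path starting in $S$, we update the belief by this rule. It always contains the current state.

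Let $Z$ be a family of beliefs. An action $a$ is *safe* at $S$ if every nonempty $S[a,c]$ belongs to $Z$. The family is *closed* if each member has a safe action. We then fix one such action for each member and call it the *default*.

A path is *safe from $S$* if each of its controller actions is safe at the current belief. A strategy is safe from $S$ if all its paths starting in $S$ are.

Two paths of equal length, with the same initial state and initial belief, **collide** if they have different controller views but the same adversary view, the same last state and the same final belief.

For a closed family $Z$ and $S\in Z$, consider three conditions.

- **(P)** Some $\sigma$, safe from $S$, satisfies $\Pr_q^{\sigma,\tau}>0$ for all $q\in S$ and all $\tau$.
- **(R)** For all $q\in S$ and all $\tau$, some path from $q$ to $\top$ is safe from $S$ and consistent with $\tau$.
- **(C)** There are $N$ and a strategy $\sigma$, safe from $S$, such that for all $q\in S$ and all $\tau$, the $(\sigma,\tau)$-paths of length $N$ from $q$ include one ending in $\top$ or two that collide.

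Condition (R) says that playing safe actions uniformly at random wins positively.

**Theorem 5.** In every game the following are equivalent.

(i) Some pure strategy wins almost surely.

(ii) Some closed family containing $\{q_0\}$ satisfies (P) at every member.

(iii) Some closed family containing $\{q_0\}$ satisfies (R) and (C) at every member.

*Proof.* **(i)⇒(ii).** Let $Z$ consist of the beliefs $S$ for which a single strategy $\sigma$ wins almost surely from all states of $S$. Take such $S$ and $\sigma$, let $a=\sigma(\varepsilon)$, and consider a step $(a,b,q',c,d)$ from a state of $S$.

The adversary can play $b$ and then follow any strategy. So the residual strategy $h\mapsto\sigma(ch)$ wins almost surely from $q'$. Hence every nonempty $S[a,c]$ lies in $Z$. By induction $\sigma$ is safe, so $Z$ is closed and satisfies (P).

**(ii)⇒(iii).** Condition (R) is immediate. Condition (C) follows by compactness, since $\top$ is absorbing.

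**(iii)⇒(i).** Colliding paths can be extended by identical steps using default actions, and they still collide. So we may use one $N\ge1$ in (C) for all $S\in Z$, with strategies $\sigma_S$. By compactness and padding, all the paths in (R) can be given a common length $L$.

Let $M=\max(2,|O_1|^N,|A|^L)$ and choose a prime $p\in[M,2M]$. Fix an injection and a surjection
$$\mathrm{code}:O_1^N\to\mathbb Z_p,\qquad \mathrm{word}:\mathbb Z_p\to A^L.$$

The controller plays in *epochs*. An epoch begins with $p-1$ blocks of $N$ steps. In each block the controller starts $\sigma_S$ afresh, where $S$ is the belief at the start of the block. Let $h_j$ be its view of block $j$. In the last $L$ steps it plays
$$\mathrm{word}\Big(\sum_{j=1}^{p-1}\mathrm{code}(h_j)\Big),$$
replacing any unsafe letter by the default. This strategy is safe.

We claim that for every $S\in Z$, $q\in S$ and $\tau$, some path of one epoch leads from $q$ to $\top$. Suppose not.

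By (C), the first block has two colliding paths. They end in the same state, with the same belief and the same residual adversary strategy. So (C) gives one colliding pair for the second block that can follow either of them. Continuing, we get a colliding pair for every block. All $2^{p-1}$ concatenations are consistent with both strategies, and they share their adversary view, last state and final belief.

The pair for block $j$ has two distinct codes $x_j,y_j$. The concatenations therefore realise every sum in
$$\{x_1,y_1\}+\dots+\{x_{p-1},y_{p-1}\}.$$
This set is all of $\mathbb Z_p$, by the simplest case of the Cauchy–Davenport theorem. Indeed, if $X\neq\emptyset$, $x\ne y$ and $|X+\{x,y\}|=|X|$, then $X$ is invariant under adding $x-y$, so $X=\mathbb Z_p$.

Apply (R) to the common last state, belief and residual adversary strategy. It gives a safe path to $\top$ with some action word $s\in A^L$. One of the concatenations makes the controller choose $s$. Appending the safe path to it reaches $\top$, a contradiction. This proves the claim.

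Let $\eta$ be the least positive transition probability. Whatever the past, each epoch reaches $\top$ with probability at least $\eta^{(p-1)N+L}$. So the strategy wins almost surely. ∎

### The resulting algorithm

Conditions (R) and (C) are preserved when the closed family grows. So we can find the largest closed family satisfying them by deletion. Start with all beliefs. Delete beliefs with no safe action until the family is closed, delete those failing (R) or (C), and repeat. Accept if $\{q_0\}$ survives.

Condition (R) is always decidable. Let
$$\Theta=\{(S,q):q\in S\in Z\}.$$
Consider the perfect-information game in which the adversary picks $b$ and an opponent picks $d$. A position is the set of pairs in $\Theta$ reached by safe paths with the chosen adversary actions and signals.

By determinacy of finite reachability games, (R) holds at $S$ iff, for each $q\in S$, the opponent can force from $\{(S,q)\}$ a position containing a pair with state $\top$. This is decidable in time $2^{O(|\Theta|)}$ times a polynomial in the size of the game. It also shows that we can take $L\le2^{|\Theta|}$.

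It remains to decide (C) in the cases of Theorem 3.

## 4. Perfect controllers

For a perfect controller every nonempty $S[a,c]$ is a singleton. So only singleton beliefs matter, and we identify them with states.

Fix a closed set $Z\subseteq Q$. The *token game* is a perfect-information game with positions $x\in\mathbb N^Z$. In each round:

1. The controller splits each $x(q)$ as $\sum_a x(q,a)$, over the actions safe at $q$.
2. The adversary picks $b\in B$.
3. The controller picks $d\in O_2$.

The new position is
$$x'(q')=\sum_{q,a}x(q,a)\cdot\#\{c:\delta(q,a,b)(q',c,d)>0\}.\tag{1}$$
This is a belief construction with multiplicities, decomposed along the adversary's signals.

Fix an initial state $q\in Z$. For a safe $\sigma$ and $w\in(B\times O_2)^*$, let $x_\sigma(w)(q')$ count the paths from $q$ to $q'$ that are consistent with $\sigma$ and whose adversary actions and signals spell $w$.

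**Lemma 6.** Let $F\subseteq\mathbb N^Z$. From one token at $q$, the controller can force $F$ within $k$ rounds iff there is a safe $\sigma$ such that every $\tau$ is consistent with some $w$ satisfying $|w|\le k$ and $x_\sigma(w)\in F$.

*Proof.* Distinct paths consistent with $\sigma$ have distinct controller views, and each view determines $w$. So choosing $\sigma$ amounts to choosing, independently for each $w$, a split of the tokens $x_\sigma(w)$. The counts then evolve by (1).

For fixed $\sigma$, consider the game of depth $k$ in which the adversary picks $b$ and an opponent picks $d$. The adversary's strategies in this game are exactly the strategies $\tau$, truncated to depth $k$. By determinacy, no $\tau$ avoids $F$ iff the signals $d$ can be chosen so as to force $F$. Splits and choices of $d$ together make up a strategy in the token game. ∎

### 4.1 Almost-sure winning is EXPTIME-complete

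Let $F$ consist of the positions with a token at $\top$ or two tokens at one state. We claim that (C) holds at $q$ iff the controller can force $F$ from one token at $q$.

The forward direction follows from Lemma 6, because colliding $(\sigma,\tau)$-paths spell the same $w$.

Conversely, all positions outside $F$ are $0/1$ vectors. So if $F$ can be forced, it can be forced within $N=2^{|Q|}$ rounds. Take $\sigma$ from Lemma 6. The controller knows $w$, so it can switch to default actions as soon as $x_\sigma(w)\in F$. The visit to $\top$, or the collision, then extends to length $N$. This proves the claim.

There are at most $2^{|Q|}$ positions outside $F$, each with at most $|A|^{|Q|}$ splits. Also $|\Theta|\le|Q|$. So the deletion algorithm runs in exponential time.

The strategy of Theorem 5 stores a belief, the current block's view, a residue and a step counter. Since $N,L\le2^{|Q|}$, it has doubly exponentially many memory states.

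For hardness, take $|A|=1$. The problem is then the complement of asking whether a POMDP can avoid $\top$ with positive probability, which is EXPTIME-complete [5].

### 4.2 Positive winning is in ACKERMANN

Take $Z=Q$ and $F=\{x:x(\top)\ge1\}$. Let $W_k$ be the set of positions from which $F$ can be forced within $k$ rounds. By compactness and Lemma 6, the controller wins positively iff the position with one token at $q_0$ lies in some $W_k$.

Put $m=\max(2,|A|)$. We show by induction that, with minima taken coordinatewise,
$$x\in W_k\ \text{ and }\ y\ge\min(x,m^k)\quad\Longrightarrow\quad y\in W_k.\tag{2}$$
This is clear whenever $x\in F$, and in particular for $k=0$. For $x\in W_{k+1}\setminus F$, take a winning split. If $y\ge\min(x,m^{k+1})$, then
$$\sum_a\min(x(q,a),m^k)\le\min(x(q),m^{k+1})\le y(q).$$
So $y$ has a split with $y(q,a)\ge\min(x(q,a),m^k)$. The coefficients in (1) are natural numbers, so $y'\ge\min(x',m^k)$ for all $b,d$. The induction hypothesis now gives (2).

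By (2), $W_k$ is upward closed and is determined by its restriction to $\{0,\dots,m^k\}^Q$. We compute these finite tables until $W_k=W_{k+1}$, after which the sequence is constant.

Before that point, (2) lets us choose $x_k\in W_{k+1}\setminus W_k$ with all entries at most $m^{k+1}$. For $i<j$ we have $x_i\not\le x_j$, since otherwise $x_j\in W_{i+1}\subseteq W_j$.

The length theorem for Dickson's lemma [7] applies to sequences in $\mathbb N^n$ with no increasing pair whose $k$th term has entries below $g(k+t)$, for a fixed primitive recursive $g$. It bounds their length by an Ackermannian function of $n+t$. Take $g(j)=j^j$ and $t=m+1$. Our running time is elementary in this length and the input size, so the problem is in ACKERMANN.

### 4.3 Positive winning is ACKERMANN-hard

A *reset net* has finitely many control states, counters over $\mathbb N$, and rules $(s,\mathrm{op},s')$. An operation increments a counter, decrements a positive counter, or resets a counter to zero. Deciding whether a control state $s_f$ is reachable from $s_0\ne s_f$, with all counters initially zero, is ACKERMANN-complete [14,15].

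We build a game with a perfect controller and a blind adversary. Its states are the control states, one state $i$ for each counter, and an absorbing state $\bot$. Put $q_0=s_0$ and $\top=s_f$. The controller's actions are the rules, $\mathsf{keep}$ and $\mathsf{spend}$. The adversary's actions are the rules and a challenge $?_i$ for each counter.

At a control state $s\neq\top$, any controller action other than a rule with source $s$ leads to $\bot$. Suppose the controller plays $t=(s,\mathrm{op},s')$.

- If $b=t$, move to $s'$. If $t$ increments $i$, move instead to $s'$ or $i$, each with probability $1/2$.
- If $t$ decrements $i$ and $b={?_i}$, move to $\bot$.
- For any other $b$, move to $\top$.

At a counter state $i$:

- Under $\mathsf{spend}$, move to $\top$ if $b={?_i}$, and to $\bot$ otherwise.
- Under any other action, stay at $i$ if $b$ is a rule that does not reset $i$, and move to $\bot$ otherwise.

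**Suppose a run $t_1\dots t_n$ reaches $s_f$**, for the first time at its end. Match each decrement $t_j$ injectively with an earlier increment $t_{\mu(j)}$ of the same counter, with no reset of that counter in between.

At a control state the controller plays $t_j$ at step $j$. If it entered a counter state at step $\mu(j)$, it plays $\mathsf{spend}$ at step $j$. In all other cases it plays $\mathsf{keep}$.

If the adversary plays $t_1\dots t_n$, some path reaches $s_f$. Otherwise let $j$ be its first deviation. The path that stayed in control states then moves to $\top$, unless $t_j$ decrements some $i$ and the adversary plays $?_i$. In that case the path that entered $i$ at step $\mu(j)$ is still there. It spends and reaches $\top$.

**Suppose $s_f$ is unreachable**, and fix $\sigma$. We construct the adversary's word while maintaining this invariant. The word so far is a run of the net, ending in a configuration $(s,v)$. Among the consistent paths not ending in $\bot$, exactly one ends in a control state, namely $s$, and at most $v_i$ end in each counter state $i$.

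Consider the action of $\sigma$ on the path ending in $s$.

- If it is not a rule with source $s$, play arbitrary rules forever. No path reaches $\top$.
- If it decrements $i$ and no path at $i$ spends, play $?_i$. All paths move to $\bot$.
- Otherwise play the same rule. If it decrements $i$, some path at $i$ spends and moves to $\bot$. So $v_i\geq1$, and the number of paths at $i$ drops. Increments and resets also preserve the invariant.

Since no run of the net reaches $s_f$, no path reaches $\top$. This proves hardness.

A given finite-memory strategy can be checked for positive winning in exponential time, by the subset game used for (R). A primitive recursive memory bound would therefore give a primitive recursive algorithm, contradicting hardness.

This lower bound cannot be transferred to almost-sure winning by restarting the game at $\bot$. Restarts can create collisions, which the controller may exploit as in Theorem 5.

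## 5. Informed controllers

**Lemma 7.** From a game $G$ with an informed controller one can compute, in exponential time, a game $G'$ with a perfect controller and the same answers to both problems.

*Proof.* Write $\beta(c)$ and $\varphi(c)$ for the adversary's action and signal determined by $c$. The states of $G'$ are a target $\top'$ and the pairs $(S,U)$ with $\emptyset\ne U\subseteq S\subseteq Q$. The initial state is $(\{q_0\},\{q_0\})$. The adversary has one extra action, $\mathsf{jump}$.

At $(S,U)$ under controller action $a$, the outcome is uniform over the following options.

- Under $b\in B$: signal $c$ and state $(S[a,c],U[a,c])$, for each $c$ with $\beta(c)=b$ and $U[a,c]\ne\emptyset$. If $\top\in U$, then $\top'$ is an additional option.
- Under $\mathsf{jump}$: signal $c$ and state $(S[a,c],U')$, for each $c$ and each nonempty $U'\subseteq S[a,c]$. The target $\top'$ is always an additional option.

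The adversary receives $\varphi(c)$, or a fixed signal at $\top'$. The controller sees everything, including $c$.

Jump-free paths from $(S,U)$ that avoid $\top'$ correspond to the sequences $a_1c_1\dots a_kc_k$ realised by paths of $G$ starting in $U$. Corresponding paths have the same adversary actions and signals. The second component of the state in $G'$ is the set of their last states in $G$. Moreover, a jump concedes $\top'$ with positive probability. Hence:

(∗) A strategy wins positively from $(S,U)$ iff its jump-free part $\sigma$ has, for every $\tau$ in $G$, a $(\sigma,\tau)$-path from $U$ to $\top$.

This settles positive winning. For almost-sure winning we use Theorem 5(ii).

Suppose $Z$ satisfies (ii) in $G$. Put $Z'=\{\top'\}\cup\{(S,U):S\in Z\}$. Actions safe at $S$ are safe at $(S,U)$. By (∗), and by playing default actions after a jump, $Z'$ satisfies (ii) in $G'$.

Conversely, suppose a set of states $Z'$ satisfies (ii) in $G'$. Put
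$$Z=\{S:(S,\{q\})\in Z'\text{ for all }q\in S\}.$$
Because of $\mathsf{jump}$, an action that is safe for $Z'$ at $(S,U)$ is safe for $Z$ at $S$. So $Z$ is closed, and it contains $\{q_0\}$.

By (∗), for each $q\in S\in Z$ there is a strategy $\sigma_{S,q}$ that is safe from $S$ and wins positively from $q$. It uses default actions on views that are impossible from $q$. By compactness, all these strategies win positively within a common horizon $N$.

To prove (P) at $S=\{s_1,\dots,s_n\}$, play $n$ blocks of length $N$, followed by default actions. At the start of block $j$, let $S'$ be the belief, and let $U_j$ be the set of states reachable from $s_j$ with the controller's actions and signals so far. If $U_j\ne\emptyset$, pick $r\in U_j$ and play $\sigma_{S',r}$. Otherwise play default actions.

Fix $j$ and $\tau$, and take any consistent path of length $(j-1)N$ from $s_j$. For its view, $U_j$ is nonempty. Some path with the same controller actions and signals leads from $s_j$ to the chosen $r$. Since the controller is informed, this path is also consistent with $\tau$. It extends to $\top$ during block $j$. ∎

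With §4, this shows that positive winning for informed controllers is ACKERMANN-complete and that almost-sure winning is in 2EXPTIME.

## 6. Blind adversaries

Against a blind adversary, we can weaken (C) to the following condition.

- **(C′)** Some $\sigma$, safe from $S$, has for all $q\in S$ and all $\tau$ either a $(\sigma,\tau)$-path from $q$ to $\top$, or two $(\sigma,\tau)$-paths from $q$ of equal length with different controller views.

Clearly (C) implies (C′). Conversely, suppose every member of a closed family $Z$ satisfies (C′). By compactness there is a common horizon. Play the witnessing strategies in $m$ consecutive blocks, where $2^m>|\Theta|$.

By induction on the number of blocks, either some path reaches $\top$, or there are $2^m$ paths with pairwise different controller views. Two of these have the same final belief and last state. They collide, because the adversary is blind. So every member of $Z$ satisfies (C).

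Condition (C′) is also preserved when the family grows, so the deletion algorithm may test it in place of (C).

To test (C′) at $S$, use a perfect-information game with positions $(S',\mathcal U)$, where $\mathcal U$ is a family of nonempty subsets of $S'$. It starts at $(S,\{\{q\}:q\in S\})$. The controller picks a safe action $a$ and an opponent picks $c$. The next position is $(S'[a,c],\mathcal U')$, defined as follows. For each $U\in\mathcal U$ and $b\in B$ such that *all* steps from $U$ under $(a,b)$ carry signal $c$ and avoid $\top$, put the set of successors of $U$ under $(a,b)$ into $\mathcal U'$. The controller wins when $\mathcal U'$ is empty.

The members of $\mathcal U$ record the initial states and adversary words that have so far produced a single view and avoided $\top$. By König's lemma, a safe strategy fails (C′) exactly when it admits an infinite play in which $\mathcal U$ stays nonempty. So (C′) holds iff the controller wins this game.

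The game has doubly exponential size, and $|\Theta|\le|Q|2^{|Q|}$. Hence almost-sure winning against a blind adversary is in 2EXPTIME.

## 7. The 2EXPTIME lower bounds

A *circuit game* has a register of bits, initially zero. In each move, players X and Y supply one bit each. From these bits and the register, a Boolean circuit computes the new register, a signal bit and a flag bit. Player X sees only the signal bits.

We use Reif's theorem that private alternation with polynomial space captures 2EXPTIME [13], in the following form. It is 2EXPTIME-hard to decide whether X can force the flag to be raised, and also whether X can keep it down forever. In the underlying simulation, X writes out a computation of an alternating exponential-space machine. Player Y makes the universal choices and secretly checks one cell using a binary counter. The machine may be assumed to halt on all branches, which gives both versions.

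In both reductions below, one player *announces* the values of all wires in each move, one wire per step. Correctness of the announcements is the conjunction of polynomially many *tests*:

- a given gate is evaluated correctly in every move;
- a given register bit is initially zero and is carried over correctly between moves;
- a given externally supplied input bit is reported correctly.

Each test needs only constantly many bits of memory besides the wire index. At every start or restart, chance secretly chooses one test uniformly. The resulting games have polynomial size.

**Blind adversary.** The controller plays X and also has a restart action. The adversary chooses Y's bits and makes the announcements. The controller sees only the announced signal bits. The game moves to $\top$ if the chosen test fails or the flag is announced.

If X can force the flag, it can do so within some number $N$ of moves, by König's lemma. The controller plays this strategy and restarts every $N$ moves. In each attempt, either the announcements are correct and the flag is raised, or some test would fail. So each attempt succeeds with probability bounded away from zero, and the controller wins almost surely.

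Suppose X cannot force the flag, and fix $\sigma$. Until $\top$ is reached, the controller's view is determined by the adversary's word. So the adversary can compute all the controller's actions. In each attempt it correctly announces a play that keeps the flag down, for as long as the attempt lasts. The target is never reached.

**Informed controller.** The adversary plays X, chance draws Y's bits uniformly, and the controller makes the announcements. The controller sees everything except the chosen test and its memory. The adversary sees only the announced signal bits and the restarts.

At the end of each move, a failed test leads to $\bot$. Otherwise an announced flag leads to $\top$. Otherwise the game restarts with probability $1/2$.

A first incorrect announcement leads to $\bot$ with positive probability. So only a controller that announces correctly can win almost surely. If X can keep the flag down, the adversary does so in every attempt, and this controller loses.

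Otherwise, by compactness, there is an $N$ such that every strategy of X raises the flag within $N$ moves for some sequence of Y's bits. Each attempt then reaches $\top$ with probability at least $4^{-N}$, and each attempt ends almost surely. So the controller that announces correctly wins almost surely.

Since 2EXPTIME is closed under complement, both problems are 2EXPTIME-hard. Together with Theorem 1 and §§4–6, this proves Theorem 3. ∎
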